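\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\pp{\partial}
\def\na{\nabla}
\def\la{\langle}
\def\ra{\rangle}
\def\va{\varepsilon}
\def\R{\mathbb{R}}
\def\lr{\langle\nabla\rangle}
\def\lk{\langle k\rangle}
\def\hu{\widehat{\vec u}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[The damped 2D MHD system]{A short proof of global existence and decay
for the 2D MHD system with velocity damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of J.~Wu, Y.~Wu and X.~Xu on small
global solutions of the 2D incompressible magnetohydrodynamic (MHD) system with
velocity damping. We propagate a pointwise bound on the Fourier transform of the
solution, using one convolution inequality and the basic energy estimate. The
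decay rates of the theorem follow by integrating this bound.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with solutions near a uniform magnetic field of the damped
magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\begin{cases}
\pp_t\vec u+\vec u\cdot\na\vec u+\vec u+\na P=-\na\cdot(\na\phi\otimes\na\phi),
\qquad t\ge1,\ (x,y)\in\R^2,\\
\pp_t\phi+\vec u\cdot\na\phi=0,\qquad \na\cdot\vec u=0,\\
(\vec u,\phi)|_{t=1}=(\vec u_0,\phi_0).
\end{cases}
\end{equation}
The unknowns are the velocity $\vec u=(u,v)$, the pressure $P$ and the stream
function $\phi$ of the magnetic field $\na^\perp\phi$, where
$\na^\perp=(\pp_y,-\pp_x)$. The system describes a perfectly conducting fluid
subject to friction. The magnetic field has no dissipation of its own. Near the
steady state $(\vec u,\phi)=(0,y)$ it decays through its coupling to the velocity,
and this coupling acts only in the $x$-direction.

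\vskip .1in
The stabilizing effect of a uniform field was established for ideal fluids by
Bardos, Sulem and Sulem \cite{BSS}. For viscous non-resistive fluids in the plane
it is due to Lin, Xu and Zhang \cite{LXZ}, with a simpler proof by T.~Zhang
\cite{Zh}. Global existence and decay for \eqref{mhd} were proved by J.~Wu, Y.~Wu
and X.~Xu \cite{WWX}. They pass to a damped wave equation, prove $L^1$--$L^p$
bounds for its kernels, decompose the nonlinearities in frequency, and estimate
eight decaying norms one at a time. Jo, Kim and Lee \cite{JKL} later obtained
global existence, with a uniform bound on the top Sobolev norm, for data small in
a space containing $H^4\cap L^1$. They combine a refined anisotropic energy
estimate with an eigenvector decomposition of the linear flow, and they indicate
$L^2$ decay rates for smoother data. Damped flows in other domains are treated
in \cite{DYZ,FGZ,JJZ}.

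\vskip .1in
Our purpose is to prove the whole theorem of \cite{WWX} by a short argument. We do
not aim at the low regularity or the uniform bound of \cite{JKL}. Put
$\phi=y+\psi$. Once the pressure is removed (see Appendix~\ref{app:eq}),
\eqref{mhd} becomes
\begin{equation}\label{sys}
\pp_t\psi+v=f,\qquad
\pp_t\vec u+\vec u=\na^\perp(\pp_x\psi+g),\qquad \na\cdot\vec u=0,
\end{equation}
where
\begin{gather}
f=-G_2,\qquad
g=\Delta^{-1}\big(\pp_{xy}G_0+(\pp_{xx}-\pp_{yy})G_1\big),\label{fg}\\
G_0=v^2-u^2+\psi_y^2-\psi_x^2,\qquad G_1=uv+\psi_x\psi_y,\qquad
G_2=u\psi_x+v\psi_y.\label{G}
\end{gather}

We write $\lr=(I-\Delta)^{1/2}$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\R^2)}$. The data
are measured by
$$
\|(\vec u_0,\psi_0)\|_{X_0}=\|\lr^N(\vec u_0,\na\psi_0)\|_2
+\|\lr^m(\vec u_0,\psi_0)\|_1 ,
$$
and the solution by the norm of \cite{WWX},
\begin{align*}
\|(\vec u,\psi)\|_X=\sup_{t\ge1}\Big\{&t^{-\va}\|\lr^N(\vec u,\na\psi)\|_2
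+t^{\frac14}\|\lr^3\psi\|_2+t^{\frac32}\|\lr\pp_{xx}\psi\|_\infty\\
&+t^{\frac54}\|\lr^3\pp_{xx}\psi\|_2+t^{\frac32}\|\pp_{xxx}\psi\|_2
+t^{\frac32}\|\pp_t\vec u\|_\infty\\
&+t^{\frac54}\|\lr\pp_t\vec u\|_2+t\|\lr\pp_x\vec u\|_\infty
+t^{\frac32}\|\pp_x\pp_tv\|_2\Big\}.
\end{align*}
Constants, including those implied by $\lesssim$, depend only on $m$ and $N$.

\begin{thm}\label{main}
Let $m>6$, let $N\ge m+5$ be an integer, and let $\va>0$. There is $\va_0>0$ with
the following property. If $\na\cdot\vec u_0=0$, $\psi_0=\phi_0-y$ and
$$
\|(\vec u_0,\psi_0)\|_{X_0}\le\delta\quad\text{for some }\delta\in(0,\va_0],
$$
then \eqref{mhd} has a unique global solution $(\vec u,\,\phi=y+\psi,\,P)$ with
$(\vec u,\psi)\in X$ and $P\in C([1,\infty);H^N(\R^2))$. It satisfies
$\|(\vec u,\psi)\|_X\lesssim\delta$ and
$$
\|u(t)\|_\infty\lesssim\delta t^{-1},\qquad
\|v(t)\|_\infty\lesssim\delta t^{-\frac32},\qquad
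\|\psi(t)\|_\infty+\|P(t)\|_\infty\lesssim\delta t^{-\frac12}.
$$
\end{thm}

In \cite{WWX}, $m$ is slightly larger than $6$ and $N$ is large, the suggested
values being $N=20$ and $\va=0.01$. For such $m$, Theorem~\ref{main} allows every
$N\ge12$. The data norm of \cite{WWX} also contains the time derivatives of
$(\vec u,\psi)$ at $t=1$, which we do not need. Thus Theorem~\ref{main} contains
\cite[Theorem 1.1]{WWX}.

\vskip .1in
The proof rests on a family of majorants in the Fourier variable $k=(\xi,\eta)$.
Let $\lk=(1+|k|^2)^{1/2}$ and
$$
\rho=\min\{|\xi|,1\},\qquad \beta=t^{-\frac12}+\rho,\qquad
w=\sqrt t\,\beta=1+\rho\sqrt t,
$$
and define, for $0\le j\le3$,
\begin{equation}\label{mu}
\mu_j(t,k)=\beta^jw^{-4}\lk^{1-m}
=t^{-\frac j2}w^{j-4}\lk^{1-m}=t^{-2}\beta^{j-4}\lk^{1-m}.
\end{equation}
We use the following facts throughout:
\begin{equation}\label{basic}
t^{-\frac12}\le\beta\le2,\qquad \mu_{j+1}=\beta\mu_j,\qquad
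|\xi|\le\rho\la\xi\ra\le\beta\lk,\qquad \mu_j(1,k)\simeq\lk^{1-m}.
\end{equation}
Suppose that on some time interval $[1,T]$ the forcing terms obey
\begin{equation}\label{H}
\lk|\hat f|\le\delta\,t^{-\frac1{24}}\mu_2,\qquad \lk|\hat g|\le\delta\mu_1
\qquad(k\ne0).
\end{equation}
A linear argument at each fixed frequency then gives
\begin{equation}\label{P}
\lk|\hat\psi|\lesssim\delta\mu_0,\qquad |\hu|\lesssim\delta\mu_1,\qquad
|\hat v|\lesssim\delta\mu_2 .
\end{equation}
These bounds keep the growth of the $H^N$ norm below $t^{C\delta}$. Since
$\mu_i*\mu_j\lesssim t^{-1/2}\mu_{i+j}$, they also give back \eqref{H} with a
spare factor $\delta t^{-1/2}$, but with one derivative lost. Interpolation with
the $H^N$ bound trades most of the factor $t^{-1/2}$ for that derivative, and the
loop closes.

\vskip .1in
Several ingredients come from earlier work. The rule that $\pp_x$, $u$ and $v$
carry the extra decay $t^{-1/2}$, $t^{-1/2}$ and $t^{-1}$, the use of the
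$x$-derivatives hidden in the projected nonlinearity, and the energy inequality of
Section~\ref{sec:energy} are from \cite{WWX}. Pairing a slowly growing high norm
with a decaying low norm is a classical scheme; see Klainerman \cite{Kl}. Lyapunov
functions at a fixed frequency go back to Umeda, Kawashima and Shizuta \cite{UKS}.
Pointwise Fourier majorants were used for parabolic equations by Bricmont,
Kupiainen and Lin \cite{BKL}, and for the Navier--Stokes equations by Le Jan and
Sznitman \cite{LS} and by Mattingly and Sinai \cite{MS}. What we add is the family
\eqref{mu} and the observation that the loop above closes on it. Apart from
textbook facts, the only results quoted without proof are local well-posedness and
the Kato--Ponce commutator estimate.

\vskip .1in
Section~\ref{sec:pre} treats the linear system and the majorants, and
Section~\ref{sec:point} derives \eqref{P} from \eqref{H}.
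Section~\ref{sec:energy} contains the energy estimate, and Section~\ref{sec:non}
recovers \eqref{H} with a better constant. Section~\ref{sec:proof} proves
Theorem~\ref{main}. The appendix derives \eqref{sys} and states the local theory.

\section{Preliminaries}\label{sec:pre}

Let $\hat h(k)=\int_{\R^2}e^{-ix\xi-iy\eta}h\,dxdy$. From now on $0<\delta\le1$
and the data are as in Theorem~\ref{main}, so that
\begin{equation}\label{data}
|\widehat{\vec u_0}|+|\hat\psi_0|\lesssim\delta\lk^{-m}.
\end{equation}
In particular $\psi_0\in H^{N+1}$. Let
$(\vec u,\psi)\in C([1,T^*);H^N\times H^{N+1})$ be the maximal solution given in
Appendix~\ref{app:loc}. Each $G_j$ is continuous in time with values in $L^1$.
Hence, for every $k\ne0$, the Fourier transform of \eqref{sys} is a linear ODE
with continuous forcing. We take $\hu(\cdot,k)$ and $\hat\psi(\cdot,k)$ to be its
solution.

\subsection{The linear system}

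\begin{lemma}\label{lem:L}
Fix $k\neq0$ and let
$L=\big(|\hat v|^2+|\hat\psi-\hat v|^2+2\xi^2|\hat\psi|^2\big)^{1/2}$. Then
$L\simeq\la\xi\ra|\hat\psi|+|\hat v|$ and, for almost every $t$,
$$
\pp_tL+\tfrac14\rho^2L\lesssim\la\xi\ra\big(|\hat f|+\rho|\hat g|\big).
$$
\end{lemma}

\begin{proof}
The equivalence is clear. By \eqref{sys}, $\pp_t\hat\psi=-\hat v+\hat f$ and
$\pp_t\hat v=-\hat v+\xi^2\hat\psi-i\xi\hat g$. Therefore
$$
\tfrac12\pp_tL^2+|\hat v|^2+\xi^2|\hat\psi|^2
=\operatorname{Re}\Big\{\hat f\;\overline{\big((1+2\xi^2)\hat\psi-\hat v\big)}
+i\xi\hat g\;\overline{(\hat\psi-2\hat v)}\Big\}.
$$
The right side is $\lesssim\la\xi\ra(|\hat f|+\rho|\hat g|)L$, and
$\rho^2L^2\le4(|\hat v|^2+\xi^2|\hat\psi|^2)$. Divide by $L$ where $L>0$. As $L$
is nonnegative and locally Lipschitz, $\pp_tL=0$ almost everywhere on $\{L=0\}$.
\end{proof}

\subsection{Tool lemmas}
For $n>2$ and $a\in\R^2$ we have, with a constant depending only on $n$,
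\begin{equation}\label{int}
\int_{\R^2}w(t,k)^{-2}\la k-a\ra^{-n}\,dk\le C_n\,t^{-\frac12}.
\end{equation}
Indeed, the region $|\xi|\le1$ contributes at most
$\int(1+|\xi|\sqrt t)^{-2}d\xi\int\la\eta\ra^{-n}d\eta$, and $w^{-2}\le t^{-1}$
in the region $|\xi|\ge1$.

\begin{lemma}\label{lem:decay}
If $|\hat h|\le\lk^l\mu_j(t,k)$, then
$$
\|h\|_\infty\lesssim t^{-\frac12-\frac j2}\quad(l\le3,\ j\le2),\qquad
\|h\|_2\lesssim t^{-\frac14-\frac j2}\quad(l\le4,\ j\le3).
$$
\end{lemma}

\begin{proof}
In the first case $|\hat h|\le t^{-j/2}w^{-2}\lk^{4-m}$. In the second case
$|\hat h|^2\le t^{-j}w^{-2}\lk^{10-2m}$. Since $m>6$, \eqref{int} applies to both.
\end{proof}

\begin{lemma}\label{lem:conv}
If $i+j\le2$, then $\mu_i*\mu_j\lesssim t^{-\frac12}\mu_{i+j}$, the convolution
being taken in $k$.
\end{lemma}

\begin{proof}
Let $h=w^{i+j-4}\lk^{1-m}$. Then $\mu_i\le t^{-i/2}h$, $\mu_j\le t^{-j/2}h$ and
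$\mu_{i+j}=t^{-(i+j)/2}h$, so it suffices to show $h*h\lesssim t^{-1/2}h$. Both
$w$ and $\lk$ are subadditive in $k$, and $4-i-j\ge2$. Hence, for $k=k'+k''$,
$$
\frac{h(k')h(k'')}{h(k)}\lesssim
\big(w(t,k')^{-2}+w(t,k'')^{-2}\big)\big(\la k'\ra^{1-m}+\la k''\ra^{1-m}\big).
$$
Integrate in $k'$ and apply \eqref{int}, with $a=0$ or $a=k$, to the four products.
\end{proof}

\begin{lemma}\label{lem:ode}
Fix $k$ and $A>0$, and let $z$ be a Lipschitz function on $[1,T]$.
\begin{itemize}
\item[(a)] If $z\ge0$, $z(1)\le A\mu_0(1)$ and
$z'+\frac14\rho^2z\le A\big(t^{-\frac{25}{24}}+\rho t^{-\frac12}+\rho^2\big)\mu_0$,
then $z\lesssim A\mu_0$.
\item[(b)] If $z$ is vector valued, $|z(1)|\le A\mu_j(1)$ and $|z'+z|\le A\mu_j$,
then $|z|\lesssim A\mu_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $1\le s\le t$. Since $w(t)\le(1+\rho\sqrt{t-s})\,w(s)$, we have
$$
e^{-\rho^2(t-s)/4}\mu_0(s)\lesssim e^{-\rho^2(t-s)/8}\mu_0(t).
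$$
So (a) follows from Gr\"onwall's inequality and the bound
$$
\int_1^te^{-\rho^2(t-s)/8}\big(s^{-\frac{25}{24}}+\rho s^{-\frac12}+\rho^2\big)\,ds
\lesssim1 .
$$
For the middle term, when $\rho>0$, note that
$\int_0^{\rho^{-2}}\rho s^{-1/2}ds=2$ and that $\rho s^{-1/2}\le\rho^2$ for
$s\ge\rho^{-2}$.

Since $\beta$ decreases in time, the last formula in \eqref{mu} gives
$\mu_j(s)\le(t/s)^2\mu_j(t)\le(1+t-s)^2\mu_j(t)$. Inserting this in
$z(t)=e^{1-t}z(1)+\int_1^te^{s-t}(z'+z)(s)\,ds$ proves (b).
\end{proof}

\section{Estimates on $\hat\psi$, $\hat u$ and $\hat v$}\label{sec:point}

In this section and the next two, $1\le T<T^*$, and no constant depends on $T$.

\begin{prop}\label{prop:point}
If \eqref{H} holds on $[1,T]$, then \eqref{P} holds on $[1,T]$.
\end{prop}

\begin{proof}
Let $z=\lk L/\la\xi\ra$. By \eqref{data}, $z(1)\lesssim\delta\mu_0(1)$. By
Lemma~\ref{lem:L} and \eqref{H},
$$
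z'+\tfrac14\rho^2z\lesssim\delta\big(t^{-\frac1{24}}\beta^2+\rho\beta\big)\mu_0
\lesssim\delta\big(t^{-\frac{25}{24}}+\rho t^{-\frac12}+\rho^2\big)\mu_0 .
$$
Lemma~\ref{lem:ode}(a) yields
\begin{equation}\label{z}
\lk|\hat\psi|+\frac{\lk}{\la\xi\ra}|\hat v|\lesssim\delta\mu_0,
\end{equation}
which contains the first bound in \eqref{P}.

If $|\xi|\ge1$, then $\xi\hat u+\eta\hat v=0$ and \eqref{z} give
$|\hat v|\le|\hu|=|k||\hat v|/|\xi|\lesssim\delta\mu_0$. This is enough, because
$\beta\ge1$ there.

If $|\xi|\le1$, then $|\xi|\le\beta$, so
$\lk(|\xi\hat\psi|+|\hat g|)\lesssim\delta\mu_1$ by \eqref{z} and \eqref{H}. The
velocity equation in \eqref{sys} now shows that
$$
|\pp_t\hu+\hu|\lesssim\delta\mu_1,\qquad
|\pp_t\hat v+\hat v|\lesssim\delta|\xi|\mu_1\le\delta\mu_2 .
$$
Lemma~\ref{lem:ode}(b) and \eqref{data} finish the proof.
\end{proof}

\section{Energy estimates}\label{sec:energy}

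Let $E(t)=\|\lr^N(\vec u,\na\psi)(t)\|_2$.

\begin{prop}\label{prop:energy}
If \eqref{P} holds on $[1,T]$, then $E(t)\le\delta\,t^{C_1\delta}$ on $[1,T]$ for
a constant $C_1$.
\end{prop}

\begin{proof}
With $\vec b=\na^\perp\psi$, the system takes the symmetric form (see
Appendix~\ref{app:eq})
\begin{equation}\label{ub}
\begin{cases}
\pp_t\vec u+\vec u\cdot\na\vec u+\vec u+\na p=\vec b\cdot\na\vec b+\pp_x\vec b,\\
\pp_t\vec b+\vec u\cdot\na\vec b=\vec b\cdot\na\vec u+\pp_x\vec u,\qquad
\na\cdot\vec u=\na\cdot\vec b=0.
\end{cases}
\end{equation}
Apply $\lr^N$ and pair with $\lr^N(\vec u,\vec b)$ in $L^2$. Friedrichs' lemma
justifies this at the regularity $H^N$, as $\vec u$ and $\vec b$ are Lipschitz.
The pressure, the $\pp_x$ terms and the terms with $N+1$ derivatives on one factor
cancel after integration by parts. Four commutators remain, and the Kato--Ponce
estimate \cite{KP} gives, for vector fields $\vec a$ and $\vec c$,
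$$
\big\|[\lr^N,\vec a\cdot\na]\vec c\,\big\|_2\lesssim
\|\na\vec a\|_\infty\|\lr^N\vec c\,\|_2+\|\na\vec c\,\|_\infty\|\lr^N\vec a\|_2 .
$$
Each of the four trilinear terms contains at least one factor $\vec u$. Hence
$$
\frac12\frac{d}{dt}E^2+\|\lr^N\vec u\|_2^2\lesssim
\|\na\vec u\|_\infty E^2+\|\na\vec b\|_\infty\|\lr^N\vec u\|_2\,E .
$$
By \eqref{P} and Lemma~\ref{lem:decay}, $\|\na\vec u\|_\infty\lesssim\delta t^{-1}$
and $\|\na\vec b\|_\infty\lesssim\delta t^{-1/2}$. Young's inequality then gives
$\frac{d}{dt}E^2\lesssim\delta t^{-1}E^2$, and $E(1)\le\delta$.
\end{proof}

\section{Estimates on nonlinearities}\label{sec:non}

From $\lk^N\lesssim\la k'\ra^N\la k-k'\ra^N$ and the Cauchy--Schwarz inequality we
get
\begin{equation}\label{CS}
\lk^N|\widehat{h_1h_2}(k)|\lesssim\|\lr^Nh_1\|_2\,\|\lr^Nh_2\|_2 .
\end{equation}

\begin{prop}\label{prop:non}
If \eqref{P} holds and $E(t)\le\delta t^{1/8}$ on $[1,T]$, then on $[1,T]$
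$$
\lk|\hat f|\lesssim\delta^2t^{-\frac1{24}}\mu_2,\qquad
\lk|\hat g|\lesssim\delta^2\mu_1,\qquad
|k||\hat g|\lesssim\delta^2\lk\mu_2 .
$$
\end{prop}

\begin{proof}
By \eqref{P} and \eqref{basic},
$$
|\widehat{\psi_y}|\lesssim\delta\mu_0,\qquad
|\widehat{\psi_x}|+|\hat u|\lesssim\delta\mu_1,\qquad
|\hat v|\lesssim\delta\mu_2,
$$
and an index may always be lowered, since $\mu_{j+1}\le2\mu_j$. Applying
Lemma~\ref{lem:conv} to the products in \eqref{G}, we obtain
\begin{equation}\label{G1}
|\hat G_j|\lesssim\delta^2t^{-\frac12}\mu_j,\qquad j=0,1,2.
\end{equation}
On the other hand, $|\hat G_j|\lesssim\delta^2t^{1/4}\lk^{-N}$ by \eqref{CS}, while
$\mu_j\gtrsim t^{-2}\lk^{1-m}$ by \eqref{mu}. As $N-m\ge5$,
\begin{equation}\label{G2}
\frac{\lk|\hat G_j|}{\delta^2\mu_j}
\lesssim\min\big\{t^{-\frac12}\lk,\;t^{\frac94}\lk^{-5}\big\}
\le\big(t^{-\frac12}\lk\big)^{\frac56}\big(t^{\frac94}\lk^{-5}\big)^{\frac16}
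=t^{-\frac1{24}} .
\end{equation}
The case $j=2$ is the bound for $f$. For $g$, formula \eqref{fg} gives
$$
|\hat g|\le|\hat G_0|+|\hat G_1|,\qquad
|k||\hat g|\le|\xi||\hat G_0|+|k||\hat G_1|\le\lk\big(\beta|\hat G_0|+|\hat G_1|\big).
$$
The first inequality and \eqref{G1} give
$|\hat g|\lesssim\delta^2t^{-1/2}\mu_0\le\delta^2\mu_1$. The second and \eqref{G2}
give $|k||\hat g|\lesssim\delta^2\mu_1$. Their sum is the bound for $\lk|\hat g|$.
Finally, the second inequality and \eqref{G1} give
$|k||\hat g|\lesssim\delta^2\lk t^{-1/2}\mu_1\le\delta^2\lk\mu_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Global existence}
For $1\le t<T^*$ let
$$
B(t)=\sup_{k\ne0}\;\lk\max\Big\{\frac{t^{1/24}|\hat f|}{\mu_2},\;
\frac{|\hat g|}{\mu_1}\Big\},
$$
so that \eqref{H} means $B\le\delta$. By \eqref{CS}, $\lk^N\hat f$ and
$\lk^N\hat g$ are continuous in $t$ with values in $L^\infty_k$. The same is true
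of the weights $\lk^{1-N}/\mu_j=t^2\beta^{4-j}\lk^{m-N}$. Hence $B$ is finite and
continuous, and $B(1)\lesssim\delta^2$.

Take $\va_0\le1$ with $C_1\va_0\le\min\{\va,\frac18\}$. If $B\le\delta$ on $[1,T]$,
then Propositions~\ref{prop:point}, \ref{prop:energy} and \ref{prop:non}, applied
in this order, show that $B\lesssim\delta^2$ on $[1,T]$. After decreasing $\va_0$,
we therefore have $B(1)\le\delta/2$, and $B\le\delta$ on $[1,T]$ implies
$B\le\delta/2$ on $[1,T]$. By continuity $B\le\delta$ on $[1,T^*)$. Thus
$E(t)\le\delta t^{\va}$ there, and so $T^*=\infty$. The conclusions of the three
propositions hold for all $t\ge1$. Uniqueness is part of the local theory.

\subsection{Estimates on $\pp_t\vec u$ and $P$}
Let $\vec z=\vec u-\na^\perp\pp_x\psi$. By \eqref{sys},
$$
\pp_t\vec u=\na^\perp g-\vec z,\qquad
\pp_t\vec z+\vec z=\na^\perp(g+\pp_xv-\pp_xf).
$$
By \eqref{P} and Proposition~\ref{prop:non}, the Fourier transforms of
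$\na^\perp g$, $\na^\perp\pp_xv$ and $\na^\perp\pp_xf$ are
$O(\delta\lk^2\mu_2)$. By \eqref{data}, so is that of $\vec z$ at $t=1$.
Lemma~\ref{lem:ode}(b) yields
\begin{equation}\label{ut}
|\pp_t\hu|\lesssim\delta\lk^2\mu_2 .
\end{equation}
The pressure is given by (see Appendix~\ref{app:eq})
\begin{equation}\label{press}
P=-2\psi_y-\Delta^{-1}\na\cdot\na\cdot S,\qquad
S=\vec u\otimes\vec u+\na\psi\otimes\na\psi .
\end{equation}
Since $H^N$ is an algebra, $P\in C([1,\infty);H^N)$. By \eqref{P} and
Lemma~\ref{lem:conv},
\begin{equation}\label{Phat}
|\hat P|\lesssim\delta\mu_0+\delta^2\mu_0*\mu_0\lesssim\delta\mu_0 .
\end{equation}

\subsection{Decay rates}
Since $|\xi|\le\beta\lk$, an $x$-derivative turns a bound $\lk^l\mu_j$ into
$\lk^{l+1}\mu_{j+1}$. So \eqref{P}, \eqref{ut} and \eqref{Phat} show that each
function $h$ below satisfies $|\hat h|\lesssim\delta\lk^l\mu_j$ with the listed
pair $(l,j)$. Lemma~\ref{lem:decay} gives the last column.
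$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l}
h&(l,j)&\text{estimate}\\ \hline
\psi,\ P&(0,0)&\|h\|_\infty\lesssim\delta t^{-1/2}\\
u&(0,1)&\|h\|_\infty\lesssim\delta t^{-1}\\
v,\ \ \lr\pp_{xx}\psi,\ \ \pp_t\vec u,\ \ \lr\pp_x\vec u
 &(2,2)&\|h\|_\infty\lesssim\delta t^{-3/2}\\
\lr^3\psi&(2,0)&\|h\|_2\lesssim\delta t^{-1/4}\\
\lr^3\pp_{xx}\psi,\ \ \lr\pp_t\vec u&(4,2)&\|h\|_2\lesssim\delta t^{-5/4}\\
\pp_{xxx}\psi,\ \ \pp_x\pp_tv&(3,3)&\|h\|_2\lesssim\delta t^{-7/4}
\end{array}
$$
Together with $E(t)\le\delta t^\va$, these estimates give
$\|(\vec u,\psi)\|_X\lesssim\delta$ and the four $L^\infty$ rates in
Theorem~\ref{main}. For $\lr\pp_x\vec u$, $\pp_{xxx}\psi$ and $\pp_x\pp_tv$ they
are stronger than required. This completes the proof. \qed

\appendix
\section{}

\subsection{Equivalent forms of the system}\label{app:eq}
For $\phi=y+\psi$ we have
$$
\na\cdot(\na\phi\otimes\na\phi)
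=2\na\psi_y-\na^\perp\psi_x+\na\cdot(\na\psi\otimes\na\psi).
$$
With $S$ as in \eqref{press}, the momentum equation is therefore
$$
\pp_t\vec u+\vec u+\na(P+2\psi_y)=\na^\perp\psi_x-\na\cdot S .
$$
Decompose
$\na\cdot S=\na\Delta^{-1}\na\cdot\na\cdot S
+\na^\perp\Delta^{-1}\na^\perp\cdot\na\cdot S$.
The gradient part of the equation is \eqref{press}. The divergence-free part is
the velocity equation in \eqref{sys}, because
$$
-\na^\perp\cdot\na\cdot S=\pp_{xy}(S_{22}-S_{11})+(\pp_{xx}-\pp_{yy})S_{12},
\qquad S_{22}-S_{11}=G_0,\quad S_{12}=G_1 .
$$
The equation for $\psi$ is immediate. For $\vec b=\na^\perp\psi$ we have
$\na\psi\otimes\na\psi=|\vec b|^2I-\vec b\otimes\vec b$, which gives the first
equation of \eqref{ub} with $p=P+2\psi_y+|\vec b|^2$. The second is $\na^\perp$
applied to the equation for $\psi$.

\subsection{Local solutions}\label{app:loc}
We use the following standard result. \emph{Let $N\ge4$ be an integer and let
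$\vec u_0,\vec b_0\in H^N(\R^2)$ be divergence free. Then \eqref{ub} has a maximal
solution $(\vec u,\vec b)\in C([1,T^*);H^N)$ with these data. It is unique among
solutions that are locally bounded in time with values in $H^N$, and its $H^N$
norm is unbounded if $T^*<\infty$.} See \cite[Section 2]{JKL} for this system and
\cite{Se} for ideal MHD. The proof is the energy construction for the Euler
equations in \cite[Chapter 3]{MB}. It needs the $H^N$ estimate of
Section~\ref{sec:energy} and the $L^2$ estimate for the difference of two
solutions. In both, the damping has a good sign and the $\pp_x$ terms cancel.

To recover $\psi$, take $\vec b_0=\na^\perp\psi_0$, write $\vec b=(b_1,b_2)$ and
set
$$
\psi(t)=\psi_0+\int_1^t(ub_2-vb_1-v)\,ds .
$$
The second equation of \eqref{ub} says that
$\pp_t\vec b=\na^\perp(ub_2-vb_1-v)$. Hence $\na^\perp\psi=\vec b$,
$\psi\in C([1,T^*);H^{N+1})$, and $(\vec u,\psi)$ solves \eqref{sys}. Conversely,
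a solution of \eqref{mhd} with $(\vec u,\psi)\in X$ gives a solution of \eqref{ub}
in the uniqueness class. Then $\psi\in L^2$ and $P\in H^N$ are determined by
their gradients.

\end{document}
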